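\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bng}{B_n\Gamma}
\newcommand{\pbng}{PB_n\Gamma}
\newcommand{\cng}{\mathcal{C}^n\Gamma}
\newcommand{\zero}{\mathbf{0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Right-angled Artin groups in graph braid groups]{A Short Proof that
Right-Angled Artin Groups Embed into Graph Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Sabalka's theorem that the
right-angled Artin group of an $n$-colorable graph embeds into a graph braid
group on $n$ strands. Injectivity is read off from an explicit permutation
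action. The same action shows that the subgroup is a virtual retract, and for
two strands the graph we use is always planar.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{right-angled Artin group} $G(\Delta)$ of a finite simple graph
$\Delta$ is generated by the vertices of $\Delta$, subject to the relations
$vw=wv$ for adjacent vertices $v$ and $w$.

For a finite connected graph $\Gamma$, let $\cng\subset\Gamma^n$ be the space
of $n$-tuples of distinct points, whose coordinates we call \emph{strands}.
Its fundamental group is the \emph{pure graph braid group} $\pbng$. The
fundamental group of its quotient by the symmetric group is the \emph{graph
braid group} $\bng$. The quotient map is a finite covering, so $\pbng$ is a
subgroup of finite index in $\bng$. These groups describe collision-free
motions of robots on a network of tracks \cite{Abrams,Ghrist}.

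Crisp and Wiest \cite{CW} showed that each graph braid group is a subgroup of
a right-angled Artin group. Sabalka \cite[Theorem 1.1]{Sabalka} proved the
following converse, of which we give a new proof.

\begin{theorem}[Sabalka]\label{thm:embedding}
If a finite simple graph $\Delta$ has a coloring with $n$ colors, then
$G(\Delta)$ embeds into $\pbng$, and hence into $\bng$, for some finite
connected graph $\Gamma$.
\end{theorem}

In particular, $n$ may be the chromatic number of $\Delta$.

Sabalka takes for $\Gamma$ a \emph{halo}, a graph with one loop for each
vertex of $\Delta$, and sends each generator to the square of its loop. To
prove injectivity he passes to Abrams's discretized configuration space,
composes with the map of Crisp and Wiest, and studies a shortest word in the
kernel by repeated use of Britton's Lemma. An, Oh and Park \cite{AOP} recently
used hierarchical hyperbolicity to show that sufficiently high powers of the
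loops generate an undistorted copy of $G(\Delta)$.

The proof below needs no discretization, normal form or cancellation argument.
We let $\pbng$ act on the product of $G(\Delta)$ with a finite set, in such a
way that the braid assigned to $g\in G(\Delta)$ moves a certain point
$(1,\zero)$ to $(g,\zero)$. Distinct elements then have distinct braids. The
whole proof consists of Lemmas \ref{lem:read} and \ref{lem:action} and
Proposition \ref{prop:psi}, and uses only the basic properties of fundamental
groups.

The argument also gives two further results. A subgroup is a \emph{virtual
retract} if it is a retract of a subgroup of finite index.

\begin{theorem}\label{thm:planar}
If $\Delta$ is bipartite, then $G(\Delta)$ embeds as a virtual retract into
$B_2\Gamma$ for some \emph{planar} graph $\Gamma$.
\end{theorem}

Sabalka obtained a planar two strand embedding for the cycle of length $6$,
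and deduced that such braid groups can contain hyperbolic surface groups.
Bipartiteness is necessary even when $\Gamma$ is not required to be planar
\cite[Theorem 1.3]{AOP}.

\begin{theorem}\label{thm:halo}
For every halo $\Gamma$ of an $n$-colored graph $\Delta$, sending each
generator to the square of its loop embeds $G(\Delta)$ into $\bng$ as a
virtual retract. In particular, the image is undistorted.
\end{theorem}

Here injectivity is \cite[Proposition 3.1]{Sabalka}, which we reprove, and
undistortion answers \cite[Question 2]{AOP}.

Several ideas are borrowed. Using one strand for each color, with routes that
meet when generators should not commute, is due to Sabalka. Lemma
\ref{lem:read} is a variant of the Crisp--Wiest map that remembers which
strand moves. The conjugates in Proposition \ref{prop:psi} are of the kind
used in Kim's co-contraction theorem \cite{Kim}, which Bell \cite{Bell}
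reproved using subgroups of index two. That theorem would also show that
$G(\Delta)$ embeds into the group $H$ below, but we do not use it. What
replaces these arguments is the action in Lemma \ref{lem:action}. It is in the
spirit of the canonical completion and retraction of Haglund and Wise
\cite{HW}, and its device of one lock for each conflicting pair is familiar
from the dining philosophers problem \cite{CM}.

\section{Preliminaries}\label{sec:preliminaries}

Let $V$ be the vertex set of $\Delta$, which we may assume nonempty, and put
$A=G(\Delta)$. Fix a \emph{coloring} $C\colon V\to\{1,\dots,n\}$, that is, a
function taking different values on adjacent vertices. Paths are concatenated
from left to right, and groups act on the right.

\begin{definition}[Locks]\label{def:locks}
A \emph{lock} is a pair $\{v,w\}$ of nonadjacent vertices of different colors.
Let $N$ be the set of locks, let $Q=V\sqcup N$, and let
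$$H=\bigl\langle\, t_{c,q}\ \ (1\le c\le n,\ q\in Q)\ \bigm|\
t_{c,q}t_{d,r}=t_{d,r}t_{c,q}\ \text{ if } c\ne d \text{ and } q\ne r
\,\bigr\rangle.$$
\end{definition}

One should read $t_{c,q}$ as ``strand $c$ passes the place $q$''. The next
lemma records a braid as a sequence of such events.

\begin{lemma}\label{lem:read}
Let $\Gamma$ be a finite connected graph, and base $\cng$ at a tuple of
vertices. Suppose that some edges of $\Gamma$ are oriented and labelled by
elements of $Q$, and that edges with the same label have the same initial
vertex. Then there is a homomorphism $\Phi\colon\pbng\to H$ with the following
property. If strand $c$ follows a closed edge path while the other strands
rest, and the labels along the path spell
$q_1^{\epsilon_1}\cdots q_k^{\epsilon_k}$, then $\Phi$ sends this braid to
$t_{c,q_1}^{\epsilon_1}\cdots t_{c,q_k}^{\epsilon_k}$.
\end{lemma}

\begin{proof}
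Let $R$ be the rose with vertex $o$ and one petal $[0,1]/(0\sim1)$ for each
$q\in Q$. Let $S\subset R^n$ be the subcomplex of tuples with no two
coordinates in the same open petal. It has one vertex, an edge for each pair
$(c,q)$, and a square for each defining relation of $H$. Thus $\pi_1S=H$.

Give the edges of $\Gamma$ length $1$. For $0<\delta\le1$, let
$f_\delta\colon\Gamma\to R$ send the point at position $\lambda\in[0,1]$ on an
edge labelled $q$ to the point $\min(\lambda/\delta,1)$ of the petal $q$, and
send all other points to $o$. Every vertex goes to $o$, and $f_\delta(p)$ is
continuous in $(\delta,p)$. For $y\in\cng$, let $\delta(y)$ be the least of $1$
and the numbers $\frac12\operatorname{dist}(y_c,y_d)$, $c\neq d$, and put
$$F(y)=\bigl(f_{\delta(y)}(y_1),\dots,f_{\delta(y)}(y_n)\bigr).$$
Two strands sent into the same open petal would be at distance less than
$\delta(y)$ from a common vertex, contrary to the choice of $\delta(y)$. So $F$
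is a continuous map $\cng\to S$, and we set $\Phi=F_*$. Suppose strand $c$
crosses an edge while the others rest at vertices. If the edge is unlabelled,
the image path is constant. If it is labelled $q$ and is crossed forwards, the
$c$th coordinate of the image runs from $0$ to $1$ in the petal $q$, and so
the image represents $t_{c,q}$.
\end{proof}

\section{Embeddings and Corollaries}\label{sec:embeddings}

Let $\Omega=A\times\{0,1,\dots,n\}^N$. For $(g,s)\in\Omega$, we say that
strand $c$ \emph{holds} the lock $e$ if $s_e=c$. The value $s_e=0$ means that
$e$ is free, and $\zero$ is the state in which all locks are free.

\begin{lemma}\label{lem:action}
The following rules define an action of $H$ on $\Omega$.
\begin{itemize}
\item For $e\in N$, the generator $t_{c,e}$ applies the transposition
$(0\ c)$ to the coordinate $s_e$.
\item For $v\in V$, the generator $t_{c,v}$ sends $(g,s)$ to $(gv,s)$ if
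$C(v)=c$ and strand $c$ holds every lock containing $v$. Otherwise it fixes
$(g,s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each rule is a permutation of $\Omega$. Let $c\ne d$. There are three kinds of
relation to check.

For distinct locks $e$ and $e'$, the permutations $t_{c,e}$ and $t_{d,e'}$ act
on different coordinates, so they commute.

For a lock $e$ and a vertex $v$, the permutation $t_{c,e}$ changes neither $g$
nor the set of locks held by strand $d$, so it commutes with $t_{d,v}$.

For distinct vertices $v$ and $w$, the permutations $t_{c,v}$ and $t_{d,w}$
preserve $s$, so it suffices to consider a state $s$ at which both act
nontrivially. Then $v$ and $w$ have different colors. The pair $\{v,w\}$ is not
a lock, since it would be held by both $c$ and $d$. Hence $v$ and $w$ are
adjacent, and $gvw=gwv$.
\end{proof}

\begin{definition}\label{def:graph}
Let $\Gamma$ be the complete bipartite graph between $\{x_1,\dots,x_n\}$ and
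$Q$, with an oriented loop labelled $q$ attached at each vertex $q\in Q$. Base
$\cng$ at $(x_1,\dots,x_n)$. Let $\tau_{c,q}\in\pbng$ be the braid in which
strand $c$ goes from $x_c$ to $q$, once around the loop, and back along the
same edge, while the other strands rest.
\end{definition}

Theorem \ref{thm:embedding} follows from the next proposition.

\begin{proposition}\label{prop:psi}
For a vertex $v$ of color $c$, let $u_v$ be the product, in any order, of the
braids $\tau_{c,e}$ over the locks $e$ containing $v$. Then
$v\mapsto u_v\,\tau_{c,v}\,u_v^{-1}$ defines an injective homomorphism
$\Psi\colon A\to\pbng$.
\end{proposition}

\begin{proof}
If $c\ne d$ and $q\ne r$, then $\tau_{c,q}$ and $\tau_{d,r}$ move different
strands along disjoint routes, so they commute. Adjacent vertices $v$ and $w$
have different colors and lie in no common lock. Therefore each factor of
$\Psi(v)$ commutes with each factor of $\Psi(w)$, and $\Psi$ is a
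homomorphism.

By Lemmas \ref{lem:read} and \ref{lem:action}, $\pbng$ acts on $\Omega$, with
$\tau_{c,q}$ acting as $t_{c,q}$. Start at $(g,\zero)$ and apply $\Psi(v)$. The
braid $u_v$ gives strand $c$ all the locks containing $v$, then $\tau_{c,v}$
multiplies $g$ by $v$, and $u_v^{-1}$ frees the locks. Thus
$(g,\zero)\cdot\Psi(v)=(gv,\zero)$ for all $g\in A$ and $v\in V$. It follows
that
\begin{equation}\label{eq:key}
(1,\zero)\cdot\Psi(g)=(g,\zero)\qquad\text{for all } g\in A,
\end{equation}
and so $\Psi$ is injective.
\end{proof}

This completes the proof of Theorem \ref{thm:embedding}. We turn to the
corollaries.

\begin{corollary}\label{cor:retract}
The subgroup $\Psi(A)$ is a virtual retract of $\bng$, and is undistorted.
\end{corollary}

\begin{proof}
The action of $\pbng$ on $\Omega$ commutes with left multiplication by $A$ on
the first coordinate, so it induces an action on the finite set of states. The
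stabilizer $K$ of $\zero$ has finite index in $\bng$. For $\beta\in K$, define
$\rho(\beta)\in A$ by $(1,\zero)\cdot\beta=(\rho(\beta),\zero)$. Then
$(g,\zero)\cdot\beta=(g\rho(\beta),\zero)$ for every $g$, so
$\rho\colon K\to A$ is a homomorphism. By \eqref{eq:key}, $K$ contains
$\Psi(A)$ and $\rho\circ\Psi$ is the identity. Finally, $\bng$ is finitely
generated \cite{Abrams}, and both subgroups of finite index and retracts of
finitely generated groups are undistorted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
For $n=2$, the graph of Definition \ref{def:graph} is $K_{2,|Q|}$ with loops
attached, which is planar. Apply Proposition \ref{prop:psi} and Corollary
\ref{cor:retract}.
\end{proof}

\begin{example}
Let $\Delta$ be the cycle of length $6$, colored with two colors. The locks are
its three long diagonals, so $\Gamma$ is $K_{2,9}$ with nine loops attached.
The right-angled Artin group of a cycle of length at least $5$ contains the
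fundamental group of a closed hyperbolic surface \cite{SDS}. Hence so does the
planar graph braid group $B_2\Gamma$, which recovers
\cite[Theorem 1.2]{Sabalka}.
\end{example}

We now treat Sabalka's graphs. A \emph{halo} of $\Delta$ is a finite connected
graph $\Gamma$ with distinct vertices $x_1,\dots,x_n$ and an oriented simple
edge loop $\gamma_v$ for each $v\in V$, subject to three conditions. The vertex
$x_c$ lies on $\gamma_v$ exactly when $C(v)=c$. Loops of adjacent vertices are
disjoint. Loops of distinct nonadjacent vertices meet in a single vertex, which
lies on no third loop if the two colors differ. We also write $\gamma_v$ for
the braid in which strand $C(v)$ goes once around $\gamma_v$.

\begin{proof}[Proof of Theorem \ref{thm:halo}]
Adjacent vertices use different strands and disjoint loops, so
$\Psi(v)=\gamma_v^2$ defines a homomorphism $A\to\pbng$. Add the singletons
$\{v\}$, $v\in V$, to the set $N$ of locks, and enlarge $Q$, $H$ and $\Omega$
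accordingly. Lemmas \ref{lem:read} and \ref{lem:action} hold with the same
proofs.

For a lock $e=\{v,w\}$ with $v\neq w$, let $p_e$ be the common vertex of
$\gamma_v$ and $\gamma_w$. For $e=\{v\}$, let $p_e$ be a new vertex subdividing
an edge of $\gamma_v$. On each $\gamma_v$, give the label $v$ to the edge
leaving $x_{C(v)}$, and for each lock $e\ni v$ give the label $e$ to the edge
leaving $p_e$. These vertices of $\gamma_v$ are distinct, and different loops
share no edge, so no edge is labelled twice. Lemma \ref{lem:read} applies, and
for $v$ of color $c$ it gives
$$\Phi(\gamma_v^2)=t_{c,v}\,u\,t_{c,v}\,u,$$
where $u$ is the product, in some order, of the $t_{c,e}$ with $e\ni v$. Apply
this to $(g,\zero)$. The first $t_{c,v}$ does nothing, because the lock $\{v\}$
is free. Then $u$ gives strand $c$ all the locks containing $v$, the second
$t_{c,v}$ multiplies $g$ by $v$, and the second $u$ frees the locks. So
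\eqref{eq:key} holds again. Hence $\Psi$ is injective, and the proof of
Corollary \ref{cor:retract} applies unchanged.
\end{proof}

We close with a question. For $n\ge3$, the graph of Definition \ref{def:graph}
contains $K_{3,3}$ as soon as $|Q|\ge3$. Can the graph in Theorem
\ref{thm:embedding} nevertheless be chosen planar for every $n$?

\end{document}
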